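\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\coz}{\operatorname{coz}}

\title{The Ascoli property for $\CC(X)$ over Tychonoff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ascoli property of $\CC(X)$ for an arbitrary Tychonoff space $X$. We prove that $\CC(X)$ is Ascoli iff the $\kappa$-Fr\'echet--Urysohn condition holds for those open sets which are unions of $\sigma$-compact-finite families of cozero sets. Consequently, for submetrizable $X$ the space $\CC(X)$ is Ascoli iff it is $\kappa$-Fr\'echet--Urysohn. Next we show, without assuming paracompactness, that a space $X$ of point-countable type with Ascoli $\CC(X,\II)$ is a locally compact $\mu$-space. Finally, we construct in ZFC a locally compact first-countable $X$ such that $\CC(X)$ is Ascoli but is neither a $k_\IR$-space nor $\kappa$-Fr\'echet--Urysohn, and a Lindel\"of $X^*$ such that $\CC(X^*)$ is a $k_\IR$-space but is not $\kappa$-Fr\'echet--Urysohn. This answers a question of Gabriyelyan in the negative.
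\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff, and $\II=[0,1]$. As usual, $C_p(X)$ and $\CC(X)$ are the spaces of continuous real functions on $X$ with the pointwise and the compact-open topology, and $\CC(X,\II)\subseteq\CC(X)$ consists of the $\II$-valued functions. We are concerned with the following properties:
\[
s_\IR\text{-space}\ \Longrightarrow\ k_\IR\text{-space}\ \Longrightarrow\ \text{Ascoli}\ \Longleftarrow\ \kappa\text{-Fr\'echet--Urysohn}.
\]
A space $Y$ is \emph{Ascoli} \cite{BG} if all compact subsets of $\CC(Y)$ are evenly continuous or, equivalently, equicontinuous. It is an \emph{$s_\IR$-space} (a \emph{$k_\IR$-space}) if each real function on $Y$ which is sequentially continuous (continuous on compact sets) is continuous. It is \emph{$\kappa$-Fr\'echet--Urysohn} if each point in the closure of an open set $U$ is the limit of a sequence from $U$. The second implication above is due to Noble \cite{Noble} and the third to Gabriyelyan \cite[Theorem 2.5]{Gab-B1}.

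Gabriyelyan, Greb\'{\i}k, K\c{a}kol and Zdomskyy proved in \cite[Theorem 1.1]{GGKZ} that every Ascoli space $C_p(X)$ is $\kappa$-Fr\'echet--Urysohn, so the two properties coincide for $C_p(X)$. For the compact-open topology they proved in \cite[Theorem 1.6]{GGKZ} that, when $X$ is paracompact and of point-countable type, each of $\CC(X)$ and $\CC(X,\II)$ is Ascoli iff it is a $k_\IR$-space iff $X$ is locally compact. They treated ordinals in \cite{GGKZ-2}.

Less is known for general $X$. An indexed family of sets is \emph{compact-finite} if each compact set meets only finitely many of its members. It is \emph{strongly compact-finite} if its members have open neighborhoods which form a compact-finite family. A family of nonempty compact sets is \emph{moving off} if each compact set misses one of its members. Sakai \cite{Sakai} proved that $\CC(X)$ is $\kappa$-Fr\'echet--Urysohn iff $X$ has the following property:
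\begin{itemize}
\item[$(\kappa_k)$] every moving off family has an infinite strongly compact-finite subfamily.
\end{itemize}
Gabriyelyan \cite[Section 5]{Gab-seq} showed that if $\CC(X)$ is (sequentially) Ascoli, then every compact-finite sequence of compact subsets of $X$ has a strongly compact-finite subsequence. He asked there whether $\CC(X)$ is Ascoli iff it is $\kappa$-Fr\'echet--Urysohn.

We show that the answer is negative, and that it becomes positive for all $X$ once the class of open sets is suitably restricted. Call an open set \emph{tame} if it is the union of countably many compact-finite families of cozero sets.

\begin{theorem}\label{t:char}
For every Tychonoff space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\CC(X)$ is Ascoli;
\item[{\rm(ii)}] each point in the closure of a tame set $U\subseteq\CC(X)$ is the limit of a sequence from $U$.
\end{enumerate}
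\end{theorem}

In a ccc space, such as $C_p(X)$, every open set has a dense tame subset, and so (ii) is just the $\kappa$-Fr\'echet--Urysohn property. Thus Theorem \ref{t:char} is the counterpart for $\CC(X)$ of the characterization of Ascoli spaces $C_p(X)$. Let $\cof(X)$ be the least size of a cofinal family of compact subsets of $X$.

\begin{corollary}\label{c:classes}
Assume one of the following:
\begin{enumerate}
\item[{\rm(a)}] $\CC(X)$ is ccc;
\item[{\rm(b)}] $X$ is submetrizable (for example, cosmic or stratifiable);
\item[{\rm(c)}] $X$ has a compact subspace of weight at least $\cof(X)$.
\end{enumerate}
Then $\CC(X)$ is Ascoli iff it is $\kappa$-Fr\'echet--Urysohn iff $X$ has property $(\kappa_k)$.
\end{corollary}

By \cite[Corollary 6.7]{GOR}, a $k_\IR$-space $X$ has property $(\kappa_k)$ iff $\CC(X)$ is Baire. So for $k_\IR$-spaces satisfying (a), (b) or (c), the space $\CC(X)$ is Ascoli iff it is Baire. The next corollary has no assumption on $X$.

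\begin{corollary}\label{c:stable}
$\CC(X)$ is $\kappa$-Fr\'echet--Urysohn iff $\CC(X)\times\CC(Z)$ is Ascoli for every compact space $Z$.
\end{corollary}

In Section \ref{sec:pct} we remove paracompactness from the main implication of \cite[Theorem 1.6]{GGKZ}. Without that assumption, \cite[Lemma 3.2]{GGKZ} gives only local pseudocompactness. Recall that $X$ is of \emph{point-countable type} if it is covered by compact sets having countable bases of neighborhoods. It is a \emph{$\mu$-space} if its functionally bounded subsets have compact closures.

\begin{theorem}\label{t:pct}
Let $\CC(X)$ or $\CC(X,\II)$ be Ascoli.
\begin{enumerate}
\item[{\rm(i)}] Every subset of $X$ with non-compact closure contains a strongly compact-finite sequence of points.
\item[{\rm(ii)}] If $X$ is of point-countable type, then $X$ is a locally compact $\mu$-space.
\end{enumerate}
\end{theorem}

The main result of Section \ref{sec:tree} answers Gabriyelyan's question. It shows that ``tame'' cannot be replaced by ``open'' in Theorem \ref{t:char}. It also shows that the equivalence of the Ascoli and $k_\IR$ properties in \cite[Theorem 1.6]{GGKZ} fails without paracompactness. No additional set-theoretic axioms are used.

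\begin{theorem}\label{t:example}
\begin{enumerate}
\item[{\rm(i)}] There is a locally compact first-countable space $X$ such that $\CC(X)$ and $\CC(X,\II)$ are Ascoli, but neither of them is a $k_\IR$-space or $\kappa$-Fr\'echet--Urysohn.
\item[{\rm(ii)}] There is a Lindel\"of space $X^*$ such that $\CC(X^*)$ is an $s_\IR$-space, and hence an Ascoli $k_\IR$-space, but is not $\kappa$-Fr\'echet--Urysohn.
\end{enumerate}
\end{theorem}

\section{The Ascoli property and tame sets}\label{sec:tame}

For a compact set $L$ we write $\|f\|_L=\max_L|f|$, with $\|f\|_\emptyset=0$. We shall often use that a compact subset of $\CC(Y)$ is totally bounded in each seminorm $\|\cdot\|_L$. The cozero set of a function $\theta$ is denoted by $\coz\theta$.

The following lemma is a form of \cite[Proposition 2.1]{GKP}; compare the strict fans of \cite{Banakh}.

\begin{lemma}\label{l:fan}
Let $Y$ be Ascoli and let $\{\theta_i\}_{i\in I}\subseteq C(Y)$. If $\{\coz\theta_i\}_{i\in I}$ is compact-finite, then $\{\theta_i^{-1}(1)\}_{i\in I}$ is locally finite.
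\end{lemma}

\begin{proof}
Each neighborhood of $0$ in $\CC(Y)$ contains $\theta_i$ for all but finitely many $i$. So $\{\theta_i:i\in I\}\cup\{0\}$ is compact, and hence equicontinuous. Thus each $y\in Y$ has a neighborhood on which $|\theta_i-\theta_i(y)|<1$ for all $i$. It remains to note that $\theta_i(y)=0$ for all but finitely many $i$.
\end{proof}

The next proposition strengthens the fact that $\kappa$-Fr\'echet--Urysohn spaces are Ascoli. The well-ordering device in its proof is borrowed from the standard proof of A.~H.~Stone's paracompactness theorem.

\begin{proposition}\label{p:suff}
Suppose that each point in the closure of a tame set $U\subseteq Y$ is the limit of a sequence from $U$. Then $Y$ is Ascoli.
\end{proposition}

\begin{proof}
Assume that a compact set $\cC\subseteq\CC(Y)$ is not equicontinuous. Let $\tau$ be the least cardinality of a non-equicontinuous subset of $\cC$, and let $\{\varphi_\alpha:\alpha<\tau\}$ be such a subset. There are $y_*\in Y$ and $\e>0$ such that, for $u_\alpha:=|\varphi_\alpha-\varphi_\alpha(y_*)|$, the point $y_*$ is in the closure of
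\[
U:=\{y\in Y: u_\alpha(y)>\e\text{ for some }\alpha<\tau\}.
\]
The functions $u_\alpha$ lie in a continuous image of $\cC$, so they form a totally bounded set in each $\|\cdot\|_L$.

For $\alpha<\tau$ the family $\{u_\beta:\beta<\alpha\}$ is pointwise bounded, and it is equicontinuous by the minimality of $\tau$. Hence $\psi_\alpha:=\sup_{\beta<\alpha}u_\beta$ is continuous (we put $\psi_0=0$). For $k\ge1$ consider the cozero sets
\[
W_{\alpha,k}:=\{y\in Y: u_\alpha(y)>\e \text{ and } u_\alpha(y)>\psi_\alpha(y)+1/k\}.
\]
If $y\in U$ and $\alpha$ is least with $u_\alpha(y)>\e$, then $\psi_\alpha(y)\le\e$, so $y\in W_{\alpha,k}$ for some $k$. Thus $U=\bigcup_{\alpha,k}W_{\alpha,k}$. If a compact set $L$ meets $W_{\alpha,k}$, then $\|u_\alpha-u_\beta\|_L>1/k$ for all $\beta<\alpha$. By total boundedness, for fixed $k$ this happens for only finitely many $\alpha$. Therefore $U$ is tame.

Take $y_n\in U$ with $y_n\to y_*$. On the compact set $\{y_n:n\in\w\}\cup\{y_*\}$ the family $\{u_\alpha\}$ is totally bounded, hence equicontinuous. All $u_\alpha$ vanish at $y_*$, so $\sup_\alpha u_\alpha(y_n)\to0$. This contradicts $y_n\in U$.
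\end{proof}

The converse holds in a large class of locally convex spaces.

\begin{proposition}\label{p:nec}
Let $E$ be an Ascoli locally convex space containing a bounded set which is not precompact. Then each point in the closure of a tame set $U\subseteq E$ is the limit of a sequence from $U$.
\end{proposition}

\begin{proof}
Fix a continuous seminorm $p$ and a bounded sequence $(c_i)_{i\in\w}$ in $E$ with $p(c_i-c_j)\ge1$ for $i\ne j$. Translates of tame sets are tame. So it suffices to derive a contradiction from the assumption that $0\in\overline U$ and no sequence from $U$ converges to $0$.

Let $U$ be the union of compact-finite families $\U_k$, $k\in\w$, of cozero sets. Write each $V\in\U_k$ as $\coz\chi_V$ with $\chi_V\in C(E,\II)$. Enumerate the countably many families $\{\min(1,j\chi_V):V\in\U_k\}$, where $k\in\w$ and $j\ge1$, as $\Psi_i$, $i\in\w$. Then each family $\{\coz\chi:\chi\in\Psi_i\}$ is compact-finite and consists of subsets of $U$. Moreover, each point of $U$ is sent to $1$ by some $\chi\in\bigcup_i\Psi_i$.

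Take a continuous $\zeta:[0,\infty)\to\II$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. For $n\ge1$, $i\in\w$ and $\chi\in\Psi_i$ set
\[
\theta_{n,i,\chi}(y):=\chi\big(\tfrac1n(y-\tfrac1n c_i)\big)\cdot\zeta\big(n\,p(y-\tfrac1n c_i)\big).
\]

We check that the cozero sets of these functions form a compact-finite family. Otherwise there are a compact $C\subseteq E$, distinct triples $(n_l,i_l,\chi_l)$, and points $y_l\in C\cap\coz\theta_{n_l,i_l,\chi_l}$. After passing to a subsequence, one of three cases occurs.
\begin{itemize}
\item $n_l\to\infty$. Then the points $\frac1{n_l}(y_l-\frac1{n_l}c_{i_l})$ of $U$ converge to $0$, since $C$ and $(c_i)$ are bounded.
\item $n_l=n$ is constant and the $i_l$ are distinct. Then $p(y_l-\frac1nc_{i_l})<\frac1{4n}$, so $p(y_l-y_m)>\frac1{2n}$ for $l\ne m$, although $C$ is compact.
\item $n_l=n$ and $i_l=i$ are constant. Then the compact set $\frac1n(C-\frac1nc_i)$ meets $\coz\chi$ for infinitely many $\chi\in\Psi_i$.
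\end{itemize}
Each case is contradictory.

Now let $W$ be a neighborhood of $0$. For every large $n$ we have $\frac1nc_i\in W$ for all $i$. For such an $n$ choose $g\in U$ with $ng\in W$ and $p(g)\le1/(8n^2)$, and then $i$ and $\chi\in\Psi_i$ with $\chi(g)=1$. The point $y=ng+\frac1nc_i$ lies in $W+W$, and $\theta_{n,i,\chi}(y)=1$. So the sets $\theta_{n,i,\chi}^{-1}(1)$ do not form a locally finite family at $0$, contrary to Lemma \ref{l:fan}.
\end{proof}

The assumption on bounded sets cannot be dropped. The direct sum $\varphi$ of countably many lines is sequential and all its open sets are cozero sets, but it is not $\kappa$-Fr\'echet--Urysohn \cite[Proposition 2.9]{Gab-B1}. An earlier instance of Proposition \ref{p:nec} is the fact that $\ell_2\times\varphi$ is not Ascoli \cite{Gab-LF}.

\begin{proof}[Proof of Theorem \ref{t:char}]
(ii)$\Rightarrow$(i) is Proposition \ref{p:suff}.

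(i)$\Rightarrow$(ii) If all compact subsets of $X$ are finite, then $\CC(X)=C_p(X)$ is $\kappa$-Fr\'echet--Urysohn by \cite[Theorem 1.1]{GGKZ}. Otherwise some compact $Z\subseteq X$ contains an infinite discrete subspace $\{z_i:i\in\w\}$. Choose $c_i\in C(X,\II)$ with $c_i(z_i)=1$ and $c_i(z_j)=0$ for $j\ne i$. The set $\{c_i:i\in\w\}$ is bounded, and it is not precompact because $\|c_i-c_j\|_Z=1$ for $i\neq j$. So Proposition \ref{p:nec} applies.
\end{proof}

The corollaries rest on the following lemma.

\begin{lemma}\label{l:small}
Let $\CC(X)$ be Ascoli and let $\KK$ be a moving off family in $X$. Suppose that $\KK$ is countable, or that $|\KK|\le w(Z)$ for some compact $Z\subseteq X$. Then $\KK$ has an infinite strongly compact-finite subfamily.
\end{lemma}

\begin{proof}
Put $W_K:=\{f\in C(X):\min_Kf>1\}$. We first find a tame set $U\subseteq\bigcup_{K\in\KK}W_K$ with $0\in\overline U$. If $\KK$ is countable, the whole union will do.

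Let $\KK$ be uncountable. We may discard the members of $\KK$ which meet $Z$. The Banach space $C(Z)$ has density $w(Z)$. By Riesz's lemma its unit ball contains functions $c_K$, $K\in\KK$, at mutual distances at least $1/2$. Extend each $c_K$ to a continuous function $X\to[-1,1]$, and set
\[
W_{K,m}:=\big\{f\in W_K:\|f-\tfrac1mc_K\|_Z<\tfrac1{8m}\big\},\qquad U:=\bigcup_{m\ge1}\bigcup_{K\in\KK}W_{K,m}.
\]
For fixed $m$, functions from different sets $W_{K,m}$ are at $\|\cdot\|_Z$-distance more than $\frac1{4m}$. So these cozero sets form a compact-finite family, and $U$ is tame. Given $m$ and a compact $L\supseteq Z$, take $K\in\KK$ missing $L$, and $u\in C(X,\II)$ equal to $1$ on $K$ and to $0$ on $L$. Then $f=\frac1mc_K+3u$ lies in $W_{K,m}$ and $\|f\|_L\le1/m$. Thus $0\in\overline U$.

By Theorem \ref{t:char} there are $K_n\in\KK$ and $f_n\in W_{K_n}$ with $f_n\to0$. The open sets $\{x:f_n(x)>1\}\supseteq K_n$ form a compact-finite sequence. In particular, each $K_n$ is repeated only finitely often.
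\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classes}]
By the results of Sakai and Gabriyelyan quoted in the introduction, it suffices to assume that $\CC(X)$ is Ascoli and to deduce either of the other two conditions.

(a) A maximal disjoint family of nonempty cozero subsets of an open set $U$ is countable. Its union is tame and dense in $U$, so Theorem \ref{t:char} applies.

(b) By Lemma \ref{l:small} it is enough to find a countable moving off subfamily of a given moving off family $\KK$. Let $d$ be a continuous metric on $X$. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $X$, $d$ and $\KK$, and let $N$ be the $d$-closure of $X\cap M$. Each member of $\KK\cap M$ is $d$-separable, and hence is contained in $N$.

Given a nonempty compact $L$, take $K\in\KK$ and a rational $\e>0$ with $d(K,L)>2\e$. Cover the $d$-compact set $L\cap N$ by finitely many $\e$-balls which meet $L$ and have centers in $X\cap M$. Their union $O$ belongs to $M$ and misses $K$. By elementarity some $K'\in\KK\cap M$ misses $O$. Since $K'\subseteq N$, it misses $L$. So $\KK\cap M$ is moving off.

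(c) Every moving off family has a moving off subfamily of size at most $\cof(X)$, so Lemma \ref{l:small} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
For compact $Z$ we have $\CC(X)\times\CC(Z)=\CC(X\oplus Z)$ and $\cof(X\oplus Z)=\cof(X)$. Also, $X\oplus Z$ has property $(\kappa_k)$ iff $X$ has it. This gives the necessity. For the sufficiency, take $Z$ of weight at least $\cof(X)$ and use Corollary \ref{c:classes}(c).
\end{proof}

Condition (ii) of Theorem \ref{t:char} refers to the function space. We have translated it into a property of $X$ under the hypotheses of Corollary \ref{c:classes}, but not in general.

\begin{question}
Can the spaces $X$ with Ascoli $\CC(X)$ be described by a combinatorial condition on the compact subsets of $X$?
\end{question}

\section{The Ascoli property over spaces of point-countable type}\label{sec:pct}

A retract of an Ascoli space is Ascoli \cite[Proposition 5.2]{BG}, and $\CC(X,\II)$ is a retract of $\CC(X)$. So in this section we assume only that $\CC(X,\II)$ is Ascoli, and all functions on $X$ are $\II$-valued unless stated otherwise.

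\begin{proof}[Proof of Theorem \ref{t:pct}(i)]
Let $A\subseteq X$ have non-compact closure. By transfinite recursion choose $x_\alpha\in A\setminus B_\alpha$, where $B_\alpha:=\overline{\{x_\beta:\beta<\alpha\}}$, for as long as $B_\alpha$ is compact. The recursion stops at some $\tau$ for which $B_\tau$ is not compact. Hence each compact set omits infinitely many $x_\alpha$. For $\alpha<\tau$ define a continuous function on $\CC(X,\II)$ by
\[
\theta_\alpha(f):=\max\big\{0,\ 3\big(f(x_\alpha)-\|f\|_{B_\alpha}\big)-2\big\}.
\]
If $L$ is compact and $x_\alpha\notin L$, there is $f$ with $f(x_\alpha)=1$ which vanishes on $L\cup B_\alpha$, and then $\theta_\alpha(f)=1$. So $\{\theta_\alpha^{-1}(1)\}$ is not locally finite at $0$.

By Lemma \ref{l:fan} there are a compact $\cC\subseteq\CC(X,\II)$, ordinals $\alpha_0<\alpha_1<\cdots$ and functions $f_n\in\cC\cap\coz\theta_{\alpha_n}$. Writing $z_n:=x_{\alpha_n}$, we have
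\[
f_n(z_n)>2/3\quad\text{and}\quad f_n(z_m)<1/3\ \text{ for } m<n.
\]
By Ramsey's theorem we may pass to a subsequence for which one of the following two cases holds. In each case we find a compact-finite sequence of open sets $O_n\ni z_n$.

\emph{Case 1: $f_m(z_n)<1/2$ whenever $m<n$.} Put
\[
O_n:=\{x: f_n(x)>2/3\text{ and }f_m(x)<1/2\text{ for all }m<n\}.
\]
If a compact set $L$ meets $O_n$, then $\|f_n-f_m\|_L>1/6$ for all $m<n$. By total boundedness this happens for only finitely many $n$.

\emph{Case 2: $f_m(z_n)\ge1/2$ whenever $m<n$.} Let $f\in\cC$ be a cluster point of $(f_n)$. Then $f(z_n)\le1/3$ for every $n$. Put
\[
O_n:=\{x: f(x)<3/8\text{ and }f_m(x)>7/16\text{ for all }m\le n\}.
\]
Given a compact $L$, choose $m$ with $\|f_m-f\|_L<1/16$. Then $L$ misses $O_n$ for all $n\ge m$.
\end{proof}

The doubly indexed family in the next proof is modeled on \cite[Lemma 3.2]{GGKZ}, which goes back to Pol \cite{Pol}. The new ingredient is part (i).

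\begin{proof}[Proof of Theorem \ref{t:pct}(ii)]
Suppose that some point has no compact neighborhood. It lies in a compact set $K$ with a base $U_0\supseteq U_1\supseteq\cdots$ of open neighborhoods, and no $U_k$ has compact closure. By (i), each $U_k$ contains a compact-finite sequence of points $(x_{k,i})_{i\in\w}$. Choose also $y_i\in U_i\setminus K$. With $\eta(s):=\max\{0,\min\{1,2s-1\}\}$, define for $k\ge1$ and $i\in\w$
\[
\theta_{k,i}(f):=\eta\big(f(x_{k,i})-\|f\|_K\big)\cdot\eta\big(k(f(y_i)-\|f\|_K)\big).
\]

Let $L$ be compact and $k\geq1$. For all large $i$ we have $x_{k,i}\notin L\cup K$. Take $g$ vanishing on $L\cup K$ with $g(x_{k,i})=1$, and $h$ vanishing on $K$ with $h(y_i)=1$. Then $f=\max\{g,h/k\}$ satisfies $\|f\|_L\le1/k$ and $\theta_{k,i}(f)=1$. So $\{\theta_{k,i}^{-1}(1)\}$ is not locally finite at $0$. By Lemma \ref{l:fan}, some compact $\cC$ meets $\coz\theta_{k_n,i_n}$ for a sequence of distinct pairs $(k_n,i_n)$.

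Observe that if $z_n\in U_{m_n}$ and $m_n\to\infty$, then
\begin{equation}\label{e:pol}
\limsup_n\ \sup_{f\in\cC}\big(f(z_n)-\|f\|_K\big)\le0.
\end{equation}
Indeed, this is clear for a single function $f$, and $\cC$ is totally bounded on the compact set $K\cup\{z_n:n\in\w\}$.

We may assume that either $k_n\to\infty$, or $k_n=k$ is constant and $i_n\to\infty$. In the first case the supremum in \eqref{e:pol} exceeds $1/2$ for $z_n=x_{k_n,i_n}$. In the second it exceeds $1/(2k)$ for $z_n=y_{i_n}$. This contradiction shows that $X$ is locally compact.

Finally, let $A\subseteq X$ have non-compact closure. By (i) there are points $z_n\in A$ with open neighborhoods $O_n$ forming a compact-finite, hence locally finite, sequence. If $g_n(z_n)=1$ and $g_n$ vanishes outside $O_n$, then the real function $\sum_nng_n$ is continuous and unbounded on $A$. So $X$ is a $\mu$-space.
\end{proof}

\section{The Ascoli property over an Aronszajn tree}\label{sec:tree}

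We use the pressing down lemma, the $\Delta$-system lemma and the existence of Aronszajn trees; see \cite{Kunen,Tod}. Fix a tree $T$ of height $\w_1$ with no uncountable chains and with countably infinite levels $T_\alpha$. We require that distinct nodes of the same limit height have distinct sets of predecessors. For $\beta\le\hgt t$, let $t|\beta$ be the node $s\le t$ of height $\beta$. We say that $t$ is \emph{above} $s$ if $s\le t$. Give $T$ the topology generated by the sets $\{s:s\le t\}$ and their complements. Then $\{s:s\le t\}$ is homeomorphic to the ordinal $\hgt t+1$, and the nodes of non-limit height are isolated.

Let $S$ be the set of countable non-limit ordinals, including $0$. Fix pairwise distinct numbers $r_\alpha\in\II$, $\alpha\in S$, and consider the closed subspace
\[
Y:=\{(t,x)\in T\times\II:\ \hgt t\notin S\ \text{ or }\ x=r_{\hgt t}\}
\]
of $T\times\II$. Let $X:=Y\cup\{\infty_\alpha:\alpha\in S\}$. Here $Y$ is open in $X$, and the basic neighborhoods of $\infty_\alpha$ are the cofinite subsets containing $\infty_\alpha$ of the \emph{row}
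\[
R_\alpha:=\{(t,r_\alpha):t\in T_\alpha\}\cup\{\infty_\alpha\}.
\]
The \emph{column} of $t\in T$ is $B_t:=\{(s,x)\in Y:s\le t\}$. The column $B_t$ meets $R_\alpha$ in one isolated point if $\alpha\le\hgt t$, and misses it otherwise. It follows that $X$ is Hausdorff and that all rows and columns are open, compact and metrizable. So $X$ is locally compact and first-countable.

For finite $a\subseteq S$ and $b\subseteq T$ put $R(a):=\bigcup_{\alpha\in a}R_\alpha$ and $B(b):=\bigcup_{t\in b}B_t$. Each compact subset of $X$ is contained in some $R(a)\cup B(b)$. The \emph{height} of $(t,x)$ is $\hgt t$, and the height of $\infty_\alpha$ is $\alpha$. The set $X_\beta$ of points of height at most $\beta$ is clopen and is a countable union of rows and columns. Hence
\[
E_\beta:=\{f\in\CC(X): f=0\text{ outside }X_\beta\}\cong\CC(X_\beta)
\]
is a separable Fr\'echet space. The union $E:=\bigcup_{\beta<\w_1}E_\beta$ is a dense linear subspace of $\CC(X)$.

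Let $G\subseteq E$ consist of the continuous functions which vanish outside a compact subset of $Y$, that is, outside some $B(b)$. For $w\in C(\II)$ define $\hat w\in C(X)$ by $\hat w(t,x):=w(x)$ and $\hat w(\infty_\alpha):=w(r_\alpha)$.

Our aim is to show that a sequentially continuous function on $E$ depends only on the restriction to some $X_\gamma$. This strategy comes from Mazur's work on products \cite{Mazur}. We begin with a standard fact, whose ultrafilter proof goes back to Baumgartner, Malitz and Reinhardt \cite{BMR}.

\begin{lemma}\label{l:tree}
Let $A$ be uncountable and let $b_\xi\subseteq T$ be finite for $\xi\in A$. There is $\beta<\w_1$ with the following property. For every finite set $c$ of nodes of height at least $\beta$, there are uncountably many $\xi\in A$ such that no node of $b_\xi$ is above a node of $c$.
\end{lemma}

\begin{proof}
We may assume that $b_\xi=\{b^1_\xi,\dots,b^k_\xi\}$ with $k$ fixed. Let $\U$ be an ultrafilter on $A$ containing all co-countable sets. For each $i\le k$ the nodes $s$ with $\{\xi:s\le b^i_\xi\}\in\U$ form a chain, so there are only countably many of them. Let $\beta$ exceed the heights of all these nodes. For $c$ as in the statement, the required set of indices belongs to $\U$.
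\end{proof}

The pressing down argument below is of a kind familiar from the topology of trees; cf.\ \cite{Tod}.

\begin{lemma}\label{l:columns}
Let $\cH\subseteq G$, and suppose that for each compact $L\subseteq X$ some member of $\cH$ vanishes on $L$. Then there are $h_n\in\cH$ such that on each compact set all but finitely many $h_n$ vanish.
\end{lemma}

\begin{proof}
The sets $X_\delta$ are clopen and hemicompact. So it suffices to find $\delta$ such that for each compact $L\subseteq X_\delta$ some member of $\cH\cap E_\delta$ vanishes on $L$. Suppose that there is no such $\delta$. Then for each limit $\delta<\w_1$ there is a set
\[
L_\delta=N_\delta\cup B(b_\delta)
\]
on which no member of $\cH\cap E_\delta$ vanishes, where $b_\delta\subseteq T_\delta$ is finite and $N_\delta$ is a finite union of rows and columns of height less than $\delta$.

Choose $h_\delta\in\cH$ vanishing on $L_\delta$, and a finite $d_\delta\subseteq T$ such that $h_\delta$ vanishes outside $B(d_\delta)$. Put
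\[
c_\delta:=b_\delta\cup\{u|\delta:u\in d_\delta,\ \hgt u\ge\delta\}.
\]
Take $\beta_\delta<\delta$ such that $N_\delta\subseteq X_{\beta_\delta}$, no node of $d_\delta$ has height strictly between $\beta_\delta$ and $\delta$, and $t\mapsto t|\beta_\delta$ is injective on $c_\delta$. By pressing down, there is an uncountable set $A$ of limit ordinals on which $\beta_\delta=\beta$, $N_\delta$ and $\{t|\beta:t\in b_\delta\}$ are constant.

Apply Lemma \ref{l:tree} to $(b_\delta)_{\delta\in A}$, and fix $\delta\in A$ larger than the resulting ordinal. Then there is $\delta'\in A$, $\delta'>\delta$, such that $h_\delta\in E_{\delta'}$ and no node of $b_{\delta'}$ is above a node of $c_\delta$. We show that $h_\delta$ vanishes on $L_{\delta'}$, which is a contradiction.

The function $h_\delta$ vanishes on $N_{\delta'}=N_\delta$. Suppose that $h_\delta(s,x)\ne0$, where $s\le t'\in b_{\delta'}$. Take $t\in b_\delta$ with $t|\beta=t'|\beta$. Since $h_\delta$ vanishes on $B_t$, we have $s\not\le t$, and so $\hgt s>\beta$. Take $u\in d_\delta$ with $s\le u$. Then $\hgt u\ge\delta$ and
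\[
u|\beta=s|\beta=t'|\beta=t|\beta.
\]
By injectivity, $u|\delta=t$. So $s$ and $t$ are comparable, and therefore $t<s\le t'$. This contradicts the choice of $\delta'$.
\end{proof}

No infinite sequence of rows is compact-finite, since it is crossed by a single column. The next lemma shows that suitable sequences of rows nevertheless converge once tails of columns are added to them. We write $\one_V$ for the characteristic function of $V$.

\begin{lemma}\label{l:select}
Let $\gamma<\w_1$ and let $A\subseteq\w_1$ be uncountable. For $\xi\in A$ let $a_\xi\subseteq S$ and $b_\xi\subseteq T$ be finite, and let $g_\xi,g'_\xi\in G$ vanish outside $B(b_\xi)$. Then there are $\xi_0<\xi_1<\cdots$ in $A$ and compact open sets $V_0\subseteq V_1\subseteq\cdots\subseteq Y\setminus X_\gamma$ such that, with $\delta:=\sup_n\xi_n$ and $V:=\bigcup_nV_n$:
\begin{enumerate}
\item[{\rm(i)}] all points of $R(a_{\xi_n})\cup B(b_{\xi_n})$ have height less than $\delta$;
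\item[{\rm(ii)}] $V\cap B(b_{\xi_n})=\emptyset$ for every $n$;
\item[{\rm(iii)}] the sequences $(g_{\xi_n})$, $(g'_{\xi_n})$, $(\one_{V_n})$ and $(\one_{V_n\cup R(a_{\xi_n})})$ converge in $E$;
\item[{\rm(iv)}] $\one_{V_n\setminus R(a_{\xi_n})}\to\one_V$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the sets $a_\xi$ form a $\Delta$-system with root $a$. For each $\beta$ fix a complete metric $\rho_\beta$ on $\CC(X_\beta)$; we apply it to functions on $X$ by restriction. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing all these objects and families. Put $\delta:=M\cap\w_1$. Enumerate $T_\delta=\{t_n:n\in\w\}$ without repetitions, and fix ordinals $\delta_n<\delta$ with supremum $\delta$.

We construct ordinals $\beta_n<\delta$, uncountable sets $A_n\in M$ with $A_n\subseteq A_{n-1}$ (where $A_{-1}:=A$), and $\xi_n\in A_n\cap M$. At step $n$ choose $\beta_n<\delta$ so that:
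\begin{itemize}
\item $\beta_n$ exceeds $\delta_n$, $\gamma$ and all elements of $a$;
\item for $m<n$, it exceeds $\beta_m$, $\xi_m$ and the heights of the nodes of $b_{\xi_m}$, and $t_n|\beta_n\ne t_m|\beta_n$;
\item $\beta_n$ satisfies the conclusion of Lemma \ref{l:tree} for $(b_\xi)_{\xi\in A_{n-1}}$.
\end{itemize}
The last requirement can be met below $\delta$ by elementarity. There is an uncountable $A_n\subseteq A_{n-1}$ such that for all $\xi,\zeta\in A_n$:
\begin{enumerate}
\item[(a)] no node of $b_\xi$ is above $t_n|\beta_n$;
\item[(b)] $\xi$ and all elements of $a_\xi\setminus a$ exceed $\beta_n$;
\item[(c)] $\rho_{\beta_m}(g_\xi,g_\zeta)<2^{-n}$ and $\rho_{\beta_m}(g'_\xi,g'_\zeta)<2^{-n}$ for all $m\le n$.
\end{enumerate}
Indeed, (a) is given by Lemma \ref{l:tree}, (b) excludes only countably many indices, and (c) can be arranged by separability. The level $T_{\beta_n}$ is a countable element of $M$, so $t_n|\beta_n\in M$. Hence $A_n$ can be chosen in $M$. Pick any $\xi_n\in A_n\cap M$.

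We have $\beta_n<\xi_n<\beta_{n+1}$, so $\sup_n\xi_n=\delta$. Statement (i) holds because $a_{\xi_n},b_{\xi_n}\in M$. Put
\[
P_j:=B_{t_j}\setminus X_{\beta_j}\quad\text{and}\quad V_n:=P_0\cup\dots\cup P_n.
\]
The sets $P_j$ are compact and open, and they are pairwise disjoint because $t_n|\beta_n\ne t_m|\beta_n$ for $m<n$. The set $P_j$ misses $B(b_{\xi_n})$ for $n\ge j$ by (a), and for $n<j$ because $B(b_{\xi_n})\subseteq X_{\beta_j}$. This proves (ii). Since $V$ misses $R(a)$, statement (iv) follows from (b).

The open sets $Q_m:=X_{\beta_m}\cup V_m$ increase and cover $X_\delta$, so each compact subset of $X_\delta$ lies in one of them. For $n\ge m$, the disjointness of the $P_j$ and (b) give
\[
V_n\cap Q_m=V_m\quad\text{and}\quad\big(V_n\cup R(a_{\xi_n})\big)\cap Q_m=V_m\cup R(a).
\]
So both sequences of characteristic functions in (iii) are eventually constant on each $Q_m$. The functions $g_{\xi_n}$ and $g'_{\xi_n}$ vanish on $V$ by (ii), and they converge in each $\CC(X_{\beta_m})$ by (c). Thus all four sequences are Cauchy in $E_\delta$, which proves (iii).
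\end{proof}

\begin{proposition}\label{p:factor}
For every sequentially continuous $\Phi:E\to\IR$ there is $\gamma<\w_1$ such that $\Phi(f)=\Phi(f')$ whenever $f,f'\in E$ agree on $X_\gamma$.
\end{proposition}

\begin{proof}
The function $\Phi$ is continuous on each metrizable space $E_\beta$. Moreover, for every $f\in E$ and $\e>0$ there is a compact $L\subseteq X$ such that
\begin{equation}\label{e:local}
|\Phi(f+h)-\Phi(f)|<\e\quad\text{for all $h\in G$ vanishing on $L$.}
\end{equation}
Otherwise Lemma \ref{l:columns} would give a null sequence in $\{h\in G:|\Phi(f+h)-\Phi(f)|\ge\e\}$.

\begin{claim}\label{cl:main}
Suppose that for every $\xi<\w_1$ there are $f_\xi,f'_\xi\in E$ which agree on $X_\xi$ and satisfy $\Phi(f_\xi)\ne\Phi(f'_\xi)$. Then:
\begin{enumerate}
\item[{\rm(a)}] $f'_\xi-f_\xi\notin G$ for some $\xi$;
\item[{\rm(b)}] for every $\gamma<\w_1$ there are $F\in E$ and $h\in G$ such that $h$ vanishes on $X_\gamma$ and $\Phi(F+h)\ne\Phi(F)$.
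\end{enumerate}
\end{claim}

\begin{proof}
Let $D$ be the additive group of compactly supported continuous functions which equal a rational constant near each $\infty_\alpha$. Then $G\subseteq D\subseteq E$, and $D\cap E_\beta$ is dense in $E_\beta$. To see the density, multiply a function by the characteristic function of a large compact open subset of $X_\beta$, and change it slightly near the finitely many points $\infty_\alpha$ of this set. A function vanishing on $X_\xi$ can be approximated in this way by functions vanishing on $X_\xi$.

We approximate each $f_\xi$, and also $f'_\xi-f_\xi$ if it is not in $G$. Since $\Phi$ is continuous on each $E_\beta$, we may therefore assume that $f_\xi,f'_\xi\in D$. The differences which were in $G$ are unchanged.

Fix $\gamma<\w_1$. Choose $\e>0$ and an uncountable $A\subseteq\w_1$ with $|\Phi(f_\xi)-\Phi(f'_\xi)|>3\e$ for $\xi\in A$. For $\xi\in A$ take $L_\xi=R(a_\xi)\cup B(b_\xi)$ which satisfies \eqref{e:local} for both $f_\xi$ and $f'_\xi$ and contains their supports. Adding finitely many nodes to $b_\xi$, we may assume that both functions are constant on $R_\alpha\setminus B(b_\xi)$ for every $\alpha\in a_\xi$.

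The numbers $r_\alpha$ are distinct, and the values of $f_\xi$ and $f'_\xi$ at the points $\infty_\alpha$ are rational. So there are piecewise linear functions $w_\xi,w'_\xi\in C(\II)$ with rational vertices such that
\[
w_\xi(r_\alpha)=f_\xi(\infty_\alpha)\quad\text{and}\quad w'_\xi(r_\alpha)=f'_\xi(\infty_\alpha)\qquad(\alpha\in a_\xi).
\]
If $f'_\xi-f_\xi\in G$, we take $w'_\xi=w_\xi$. There are only countably many such functions, so after shrinking $A$ we may assume that $w_\xi=w$ and $w'_\xi=w'$ for all $\xi\in A$. The functions
\[
g_\xi:=f_\xi-\hat w\one_{R(a_\xi)}\quad\text{and}\quad g'_\xi:=f'_\xi-\hat w'\one_{R(a_\xi)}
\]
vanish outside $B(b_\xi)$. Let $\xi_n$, $\delta$, $V_n$ and $V$ be given by Lemma \ref{l:select}. Put $U_n:=V_n\setminus R(a_{\xi_n})$ and
\begin{align*}
F_n&:=f_{\xi_n}+\hat w\one_{U_n}=g_{\xi_n}+\hat w\one_{V_n\cup R(a_{\xi_n})},\\
F'_n&:=f'_{\xi_n}+\hat w'\one_{U_n}=g'_{\xi_n}+\hat w'\one_{V_n\cup R(a_{\xi_n})}.
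\end{align*}
The set $U_n$ is a compact open subset of $Y$, and it misses $L_{\xi_n}$ by Lemma \ref{l:select}(ii). So \eqref{e:local} gives $|\Phi(F_n)-\Phi(F'_n)|>\e$. By Lemma \ref{l:select}(iii), the sequences $(F_n)$ and $(F'_n)$ converge in $E$ to some $F$ and $F'$. Hence $\Phi(F)\ne\Phi(F')$.

The differences $f'_{\xi_n}-f_{\xi_n}$ tend to $0$ pointwise. Indeed, they vanish on $X_{\xi_n}$, and by Lemma \ref{l:select}(i) also at all points of height at least $\delta$. Therefore Lemma \ref{l:select}(iv) yields
\[
F'-F=(\hat w'-\hat w)\one_V.
\]

If all differences $f'_\xi-f_\xi$ were in $G$, we would have $w'=w$ and $F'=F$, which is impossible. This proves (a). The functions $h_n:=(\hat w'-\hat w)\one_{V_n}$ belong to $G$ and vanish on $X_\gamma$, and $F+h_n\to F'$ in $E$. So $\Phi(F+h_n)\ne\Phi(F)$ for large $n$, which proves (b).
\end{proof}

If the proposition fails, the hypothesis of Claim \ref{cl:main} holds. Then (b) provides new pairs which satisfy the same hypothesis and whose differences all lie in $G$. This contradicts (a), applied to the new pairs.
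\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
(i) We verify the three assertions in turn.

\emph{Both spaces are Ascoli.} Let $\Phi:E\to\IR$ be sequentially continuous and let $\gamma$ be as in Proposition \ref{p:factor}. Then $\Phi$ is the composition of the continuous projection $f\mapsto f\one_{X_\gamma}$ with the continuous function $\Phi|_{E_\gamma}$. So $E$ is an $s_\IR$-space, and hence is Ascoli. A topological group with a dense Ascoli subspace is Ascoli \cite[Lemma 2.7]{GGKZ}. Thus $\CC(X)$ and its retract $\CC(X,\II)$ are Ascoli.

\emph{Neither is $\kappa$-Fr\'echet--Urysohn.} In either space, let $U$ be the open set of functions which exceed $1/2$ on the whole of some row. Each compact set misses a row, so $0\in\overline U$. If $f_n>1/2$ on $R_{\alpha_n}$ and $\hgt t\geq\sup_n\alpha_n$, then $\|f_n\|_{B_t}>1/2$ for all $n$. So no sequence from $U$ converges to $0$.

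\emph{Neither is a $k_\IR$-space.} Define a subadditive function $q:C(X)\to[0,\infty]$ by
\[
q(f):=\inf_{\beta<\w_1}\ \sup\{|f(\infty_\alpha)|:\alpha\in S,\ \alpha>\beta\}.
\]
It vanishes on $E$ and equals $1$ at the constant function $1$, which is in the closure of $E\cap C(X,\II)$. So it suffices to show that $q$ is finite and continuous on each compact $\cC\subseteq\CC(X)$.

Let $\e>0$, and pick $t_\delta\in T_\delta$ for each limit $\delta$. The compact sets $B_{t_\delta}\setminus X_\beta$, $\beta<\delta$, decrease to $\{t_\delta\}\times\II$, and $\cC$ is totally bounded on $B_{t_\delta}$. Hence there is $\beta_\delta<\delta$ such that
\[
|f(s,x)-f(t_\delta,x)|\le\e\quad\text{for all }f\in\cC\text{ and }(s,x)\in B_{t_\delta}\setminus X_{\beta_\delta}.
\]
By pressing down, there are $\beta<\w_1$, a node $u\in T_{\beta+\w}$ and an uncountable set $A$ such that $\beta_\delta=\beta$ and $u<t_\delta$ for all $\delta\in A$. Then
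\[
|f(t_\delta|\alpha,r_\alpha)-f(u,r_\alpha)|\le2\e\qquad(f\in\cC,\ \delta\in A,\ \alpha\in S,\ \beta<\alpha<\delta).
\]
By Lemma \ref{l:tree}, the set $\{t_\delta|\alpha:\delta\in A,\ \delta>\alpha\}$ is infinite for all large $\alpha$. Consequently $|f(\infty_\alpha)-f(u,r_\alpha)|\le2\e$ for all $f\in\cC$ and all large $\alpha\in S$. So $q$ is finite on $\cC$, and
\[
|q(f)-q(g)|\le q(f-g)\le\|f-g\|_{B_u}+4\e\qquad(f,g\in\cC).
\]
Since $\e$ was arbitrary, $q|_\cC$ is continuous.

\smallskip
(ii) Let $X^*:=X\cup\{*\}$, where $X$ is open and the sets $X^*\setminus X_\beta$ form a base at $*$. These sets are clopen and each $X_\beta$ is $\sigma$-compact, so $X^*$ is Tychonoff and Lindel\"of.

We show that for each compact $K\subseteq X^*$ the set $K\setminus\{*\}$ lies in some $X_\beta$, and hence is compact. Every $K\cap X_\beta$ is compact and the points $\infty_\alpha$ form a closed discrete subset of $X$, so $K$ contains only finitely many of them. If the assertion fails, then for every $\xi<\w_1$ there is $(t_\xi,x_\xi)\in K$ with $\hgt t_\xi>\xi$. Apply Lemma \ref{l:columns} to the characteristic functions of the sets $B_{t_\xi}\setminus X_\xi$. We obtain a compact-finite sequence of points $(t_{\xi_n},x_{\xi_n})$ in $X$. It lies in some compact set $K\cap X_\beta$, a contradiction.

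Each $f\in C(X^*)$ is constant near $*$. It follows that $f\mapsto\big(f(*),\,f|_X-f(*)\big)$ is a topological isomorphism of $\CC(X^*)$ onto $\IR\times E$.

Let $\Phi:\IR\times E\to\IR$ be sequentially continuous. Applying Proposition \ref{p:factor} to $\Phi(\lambda,\cdot)$ for each rational $\lambda$, we find $\gamma<\w_1$ such that $\Phi(\lambda,f)=\Phi(\lambda,f\one_{X_\gamma})$ for all $f\in E$ and all rational $\lambda$. By sequential continuity this holds for all real $\lambda$. Since $\IR\times E_\gamma$ is metrizable, $\Phi$ is continuous. Thus $\CC(X^*)$ is an $s_\IR$-space.

Finally, each compact subset of $X^*$ misses a row. So the argument in (i) shows that $\CC(X^*)$ is not $\kappa$-Fr\'echet--Urysohn.
\end{proof}

Both examples have $\cof=\w_1$, and all their compact subsets are metrizable. So the cardinal inequality in Corollary \ref{c:classes}(c) is sharp. By the same corollary, the product of the $s_\IR$-space $\CC(X^*)$ with the Banach space $\CC(Z)$ is not Ascoli for any non-metrizable compact $Z$.

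We do not know whether the two parts of Theorem \ref{t:example} can be combined.

\begin{question}
Is there a locally compact space $X$ such that $\CC(X)$ is a $k_\IR$-space but is not $\kappa$-Fr\'echet--Urysohn?
\end{question}

\end{document}
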